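\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[thm]{Convention}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fld}{\Bbbk}
\newcommand{\AR}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Defn}[1]{\textbf{#1}}

\title[Lattice polytopes and parallelepipeds]{Lattice polytopes and
parallelepipeds: Generic Lefschetz properties by a parity count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Lefschetz theorem of Adiprasito, Papadakis
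and Petrotou for lattice polytopes with the integer decomposition property.

\vspace*{2mm}

The main step counts, modulo two, the facets of parallelepipeds that a line
segment crosses. The proof needs no canonical module, Poincar\'e duality,
volume map or differential operator.

\vspace*{2mm}

In particular, the Ohsugi--Hibi conjecture follows from linear algebra and
convexity alone.
\end{abstract}

\maketitle

\section{Lattice polytopes and their algebras}

Let $P\subset\R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$, and
put $n=d+1$. The numbers of lattice points in its dilates are recorded by the
\Defn{$h^\ast$-polynomial}, which is defined by
\[
\sum_{i\ge0}\#(iP\cap\Z^d)\,q^i\ =\
\frac{h^\ast_0+h^\ast_1q+\dots+h^\ast_dq^d}{(1-q)^n}.
\]

Its coefficients are dimensions of vector spaces. Let $C\subset\R^n$ be the cone
over $P\times\{1\}$, let $C^\circ$ be its interior, and call the last coordinate
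the \Defn{height}. Write $V$ for the set of lattice points of $C$ at height one.
The \Defn{semigroup algebra} $R$ has a basis of monomials $\x_g$,
$g\in C\cap\Z^n$, with $\x_g\x_h=\x_{g+h}$, and is graded by height. For
sufficiently general linear forms $\Theta=(\theta_1,\dots,\theta_n)$, the
\Defn{Artinian reduction}
\[
\AR^\ast(P)\ =\ R/\Theta R
\]
has dimension $h^\ast_k$ in degree $k$.

We call $P$ \Defn{IDP}, for integer decomposition property, if each lattice
point of $C$ is a sum of points of $V$. We call it \Defn{reflexive} if
$C^\circ\cap\Z^n=p+(C\cap\Z^n)$ for some $p\in V$. Ohsugi and Hibi \cite{OH}
conjectured that these two properties force $(h^\ast_k)$ to be unimodal.
Following an announcement with Steinmeyer \cite{APPS}, Adiprasito, Papadakis and
Petrotou derived this from an algebraic statement.

\begin{thm}[{\cite[Theorem 1.2]{APP}}]\label{thm:lef}
Let $P$ be IDP and reflexive, and let the ground field $\fld$ have
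characteristic $2$ or $0$. For generic $\Theta$ and a generic linear form
$\ell$, the map
\[
\AR^k(P)\ \xrightarrow{\ \cdot\ell^{d-2k}\ }\ \AR^{d-k}(P)
\]
is an isomorphism for all $0\le k\le d/2$.
\end{thm}

\begin{con}\label{con:generic}
\Defn{Generic} means that we extend scalars to $\fld(t)=\fld(t_{i,a})$, for
independent variables $t_{i,a}$, and set
\[
\theta_i=\sum_{a\in V}t_{i,a}\x_a\quad(1\le i\le n+1),\qquad \ell=\theta_{n+1}.
\]
The symbol $\Theta$ always refers to the first $n$ forms. When $\fld$ is
infinite, we also obtain each Lefschetz statement over $\fld$ itself, for a
nonempty Zariski open set of values of the $t_{i,a}$.
\end{con}

\begin{cor}[{\cite[Theorem 1.4]{APP}}]
If $P$ is IDP and reflexive, then $(h^\ast_k)$ is symmetric and unimodal. The
differences $h^\ast_k-h^\ast_{k-1}$, $k\le d/2$, form the Hilbert function of a
standard graded algebra, namely $\AR^\ast(P)/\ell\AR^\ast(P)$.
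\end{cor}

We give a simpler proof of Theorem~\ref{thm:lef} and of its extension to all IDP
polytopes, Theorem~\ref{thm:rel}.

\subsection*{Idea and earlier proofs}
The known proofs follow Adiprasito \cite{Adi} and Papadakis and Petrotou
\cite{PP}: they obtain injectivity by showing that nonzero classes have nonzero
squares. In \cite{APP} this involves a normalized volume map, a
Parseval--Rayleigh identity for it, differential equations, and a lifting to
pyramids. Adiprasito, Katz, Oba, Papadakis and Petrotou \cite{AKOPP} derive the
identity from the Frobenius trace; see also Pochekai \cite{Poc}. The shortest
argument we know is that of Hibi and Miyashita \cite[Lemma 3.3]{HM}, whose
results include Theorem~\ref{thm:lef}. They multiply a relation by
$\theta_1\cdots\theta_n$, differentiate it, and apply a Frobenius splitting. All
of these proofs depend on Poincar\'e duality for the Artinian reduction
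\cite[Lemma 2.2]{HM}, and so on Hochster's theorem \cite{Hoc}, the
Danilov--Stanley theorem and the theory of canonical modules
\cite[Chapters 3 and 6]{BH}.

We prove surjectivity instead, and this needs none of that theory. Given a
linear functional $\lambda$ that vanishes on the multiples of $\Theta$, we write
down an explicit element $u$, supported in $C^\circ$, whose multiples detect
$\lambda$. It is a sum over the parallelepipeds that contain a chosen point. We
evaluate the sum by moving the point to a centre of symmetry, where all terms
but the diagonal ones cancel in pairs. Allowing half-integral exponents lets a
single statement cover both the reflexive and the general case. What remains is
a classical count of dimensions, which we also prove.

The construction of $u$ and its evaluation are the new part. The resulting
formula is a version of \cite[Lemma 7.1]{APP} with no volume map in it. The use
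of independent variables in characteristic $2$ is from \cite{PP}. The device of
halving the exponent of $\ell$ appears in \cite[Section 4]{AKOPP}, which builds
on \cite{KLS}. The element $u$ is modelled on the B\'ezoutian of a complete
intersection \cite{SS}, and the parity count on the general position proof of
the Borsuk--Ulam theorem \cite[Section 2.2]{Mat}.

Section~\ref{sec:results} states the general results. Section~\ref{sec:lef}
reduces them to one identity, which Section~\ref{sec:PR} proves.
Section~\ref{sec:beyond} extends them to lattice balls and spheres; it is the
only place where duality is used, and nothing before it depends on it.
Section~\ref{sec:outlook} lists questions, and the appendix contains the count
of dimensions.

\section{The algebraic results}\label{sec:results}

Let $R^\circ\subset R$ be the ideal spanned by the $\x_g$ with $g\in C^\circ$,
and set $\AR^\ast(P,\partial P)=R^\circ/\Theta R^\circ$. In this section $\fld$
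has characteristic $2$ or $0$, and $\Theta$ and $\ell$ are generic. The main
theorem is the following.

\begin{thm}[{\cite[Theorem 2.1]{APP}}]\label{thm:rel}
If $P$ is IDP, then
\[
\AR^k(P,\partial P)\ \xrightarrow{\ \cdot\ell^{n-2k}\ }\ \AR^{n-k}(P)
\]
is an isomorphism for all $0\le k\le n/2$.
\end{thm}

Theorem~\ref{thm:lef} will come from the case $j=1$ of a companion statement,
the transpose of \cite[Theorem 6.1]{APP}.

\begin{thm}\label{thm:level}
If $P$ is IDP and the ideal $R^\circ$ is generated in degrees at most $j$, then
\[
\AR^{j+k}(P,\partial P)\ \xrightarrow{\ \cdot\ell^{n-j-2k}\ }\
\AR^{n-k}(P,\partial P)
\]
is surjective for all $0\le k\le (n-j)/2$.
\end{thm}

The dimensions of these spaces are well known. Appendix~\ref{sec:dim} gives a
direct proof.

\begin{prp}\label{prp:dim}
For every lattice polytope, over any field, and for generic $\Theta$,
\[
\dim\AR^k(P)\ =\ h^\ast_k\ =\ \dim\AR^{n-k}(P,\partial P)
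\qquad\text{for all }k.
\]
\end{prp}

If a positive power of $\ell$ maps onto a graded piece, then so does $\ell$
itself. Also, the map of Theorem~\ref{thm:rel} factors through $\AR^k(P)$. The
two theorems therefore give the inequalities of
\cite[Corollary 2.2 and Theorem 2.4]{APP}.

\begin{cor}
If $P$ is IDP, then $h^\ast_{\lfloor n/2\rfloor}\ge\dots\ge h^\ast_d$, and
$h^\ast_k\ge h^\ast_{n-k}$ for $k\le n/2$. With $j$ as in
Theorem~\ref{thm:level}, also $h^\ast_0\le\dots\le h^\ast_{\lceil(n-j)/2\rceil}$,
and $h^\ast_k\le h^\ast_{n-j-k}$ for $k\le(n-j)/2$.
\end{cor}

\section{From an identity to the Lefschetz property}\label{sec:lef}

Except in Section~\ref{sec:fields}, the scalars in this section and the next are
$K=\F_2(t)$.

\subsection{Square roots}
Let $S$ be the semigroup algebra of $C\cap\frac12\Z^n$, graded by height, and
let $S^\circ$ be the ideal spanned by its monomials with exponent in $C^\circ$.
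Subscripts denote graded pieces. Deleting the monomials with nonintegral
exponent is an $R$-linear projection $\pi\colon S\to R$, and
$\pi(S^\circ)=R^\circ$. Every element of $R$ has a square root with coefficients
in $K^{1/2}$:
\[
\sqrt{\textstyle\sum_g f_g\x_g}\ =\ \textstyle\sum_g\sqrt{f_g}\;\x_{g/2}.
\]
This operation respects sums and products. We extend linear functionals on $S$
linearly to such coefficients. For a tuple $\beta=(\beta_1,\beta_2,\dots)$ of
points of $V$, write $|\beta|=\sum_i\beta_i$ and
$t^\beta=\prod_it_{i,\beta_i}$.

\begin{thm}[Parseval--Rayleigh identity]\label{thm:PR}
Let $P$ be any lattice polytope. Let $\lambda\colon S\to K$ be a linear
functional that vanishes on $\Theta S$ and in all degrees other than $m$. Then
there is $u\in S^\circ_{n-m}$ such that
\begin{equation}\label{eq:PR}
\lambda(uf)\ =\ \lambda\big(\sqrt{f\,\theta_1\cdots\theta_n}\,\big)^2
\qquad\text{for all }f\in R.
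\end{equation}
\end{thm}

The proof is in Section~\ref{sec:PR}. We first draw the consequences.

\subsection{Surjectivity}

\begin{prp}\label{prp:onto}
If $P$ is IDP, then $S_m\subset\Theta S+\ell^{2m-n}S^\circ$ for every
$m\in\frac12\Z$ with $m\ge n/2$.
\end{prp}

\begin{proof}
Let $\lambda$ be a functional concentrated in degree $m$ that vanishes on the
right-hand side. We show that $\lambda=0$. Let $r\ge0$ be minimal with
$\lambda(\ell^rS^\circ)=0$, so that $r\le 2m-n$. Write $r=2s+e$ with
$e\in\{0,1\}$.

Take any monomial $\x_g\in S_{m-s}$. Then $2g$ is a lattice point of $C$ of
height $2m-2s\ge n+e$. Since $P$ is IDP, we can write $2g=c+|\gamma|$ with
$c\in C\cap\Z^n$ and $\gamma\in V^{n+e}$. For $f=\ell^r\x_c$ the left side of
\eqref{eq:PR} is zero. As $\ell=\theta_{n+1}$, we get
\[
0\ =\ \lambda\big(\ell^s\sqrt{\x_c\,\theta_1\cdots\theta_{n+e}}\,\big)\ =\
\sum_{\beta\in V^{n+e}}\sqrt{t^\beta}\ \lambda\big(\ell^s\x_{(c+|\beta|)/2}\big).
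\]
The $t^\beta$ are distinct squarefree monomials, so their square roots are
linearly independent over $K$. Hence every term vanishes, and the term
$\beta=\gamma$ gives $\lambda(\ell^s\x_g)=0$.

Thus $\lambda(\ell^sS)=0$. Minimality of $r$ forces $r\le s$, so $s=0$ and
$\lambda=0$.
\end{proof}

\begin{cor}\label{cor:onto}
For $P$, $j$ and $k$ as in Theorems~\ref{thm:rel} and~\ref{thm:level}
respectively,
\[
\textup{(a)}\ \ R_{n-k}\subset\Theta R+\ell^{n-2k}R^\circ,\qquad
\textup{(b)}\ \ R^\circ_{n-k}\subset\Theta R^\circ+\ell^{n-j-2k}R^\circ .
\]
\end{cor}

\begin{proof}
For (a), take $m=n-k$ and apply $\pi$. For (b), the hypotheses let us write any
monomial of $R^\circ_{n-k}$ as $\x_b\x_c$ with $\x_b\in R^\circ_j$ and
$\x_c\in R$. Proposition~\ref{prp:onto} with $m=n-k-j/2$ gives
$\x_{b/2}\x_c\in\Theta S+\ell^{n-j-2k}S$. Multiply by $\x_{b/2}\in S^\circ$ and
apply $\pi$.
\end{proof}

\subsection{Changing the field}\label{sec:fields}

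\begin{proof}[\textbf{Proof of Theorems~\ref{thm:lef}, \ref{thm:rel}
and~\ref{thm:level}}]
Inclusion (a) says that
\[
R^\circ_k\oplus(R_{n-k-1})^n\longrightarrow R_{n-k},\qquad
(v,f_1,\dots,f_n)\longmapsto\ell^{n-2k}v+\textstyle\sum_i\theta_if_i
\]
is surjective. In the monomial bases this map has a matrix over $\Z[t]$. Some
minor of size $\dim R_{n-k}$ is nonzero modulo $2$, hence nonzero in $\fld[t]$.
So (a) holds over $\fld(t)$, and the same goes for (b).

Now (b) is Theorem~\ref{thm:level}. By (a) the map in Theorem~\ref{thm:rel} is
surjective, and by Proposition~\ref{prp:dim} it is then bijective. If $P$ is
reflexive, then $R^\circ=\x_pR$, so multiplication by $\x_p$ identifies
$\AR^i(P)$ with $\AR^{i+1}(P,\partial P)$. Theorem~\ref{thm:level} for $j=1$
shows that the map in Theorem~\ref{thm:lef} is surjective. Its source and target
both have dimension $h^\ast_{d-k}$, by Proposition~\ref{prp:dim}.

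Finally, let $\fld$ be infinite. On a nonempty open set of values
$t_{i,a}\in\fld$, the matrices above keep their ranks, and $\Theta R$ and
$\Theta R^\circ$ keep their dimensions in degrees at most $n$. The three
theorems persist for these values. Moreover $\AR^n(P)=0$ and $R$ is generated in
degree one, so $\Theta$ is a linear system of parameters.
\end{proof}

\section{The Parseval--Rayleigh identity from parallelepipeds}\label{sec:PR}

We prove Theorem~\ref{thm:PR}. Write $\lambda(g)=\lambda(\x_g)$ for
$g\in C\cap\frac12\Z^n$, and put $\lambda(g)=0$ for all other $g\in\R^n$. Both
sides of \eqref{eq:PR} are $K$-linear in $f$ and vanish outside degree $2m-n$.
So we need a single $u\in S^\circ_{n-m}$ with
\begin{equation}\label{eq:goal}
\lambda(u\x_c)\ =\ \sum_{\beta\in V^n}t^\beta\,
\lambda\Big(\frac{c+|\beta|}{2}\Big)^2
\end{equation}
for each of the finitely many lattice points $c\in C$ of height $2m-n$.

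\subsection{Balancing}
The hypothesis $\lambda(\Theta S)=0$ says that
\begin{equation}\label{eq:bal}
\sum_{a\in V}t_{i,a}\,\lambda(y+a)\ =\ 0\qquad(1\le i\le n)
\end{equation}
for all $y\in C$. Since $\lambda$ has finite support, \eqref{eq:bal} fails at
only finitely many $y\in\R^n$. Hence, for some $\rho>0$, it holds at all points
within distance $2\rho$ of $C$.

\subsection{The boxes}
Fix a closed ball $U\subset-C^\circ$ consisting of vectors shorter than $\rho$.
For $s\in[0,1]^n$ put $\xi(s)=\varepsilon\,(s_1-\frac12,\dots,s_n-\frac12)$.
Here $\varepsilon>0$ is transcendental, and so small that $\|\xi(s)\|<\rho$ and
$U+\xi(s)\subset-C^\circ$ for all $s$. To each of the finitely many pairs
$(\beta,g)$ with $\beta\in V^n$ and $\lambda(g)\neq0$ we attach the \Defn{box}
\[
B(\beta,g)\ =\ \Big\{\,g-\sum_{i=1}^ns_i\beta_i-\xi(s)\ :\ s\in[0,1]^n\Big\}.
\]
It is a parallelepiped with centre $g-|\beta|/2$ and edge vectors
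$\beta_i+\varepsilon\mathbf e_i$, where the $\mathbf e_i$ are the unit vectors.

The perturbation $\xi$ provides general position. The determinant of the edge
vectors is a monic integer polynomial of degree $n$ in $\varepsilon$, so every
box is $n$-dimensional. At a rational point of a box, Cramer's rule expresses
$s_i-\frac12$ as a rational polynomial in $\varepsilon$ of degree less than $n$,
divided by this determinant. That quotient cannot be $\pm\frac12$. So none of
the points $c/2$ lies on the boundary of a box.

Choose $z\in U$ outside the affine hull of each facet of a box, and outside each
affine subspace spanned by a point $c/2$ and a codimension two face of a box.
Then every segment $[c/2,z]$ meets the boundary of a box only by crossing facets
transversally in their relative interiors. Define
\[
u\ =\ \sum_{(\beta,g)\,:\ z\in B(\beta,g)}t^\beta\,\lambda(g)\;\x_{|\beta|-g}.
\]
Each exponent here has the form $\sum_i(1-s_i)\beta_i-(z+\xi(s))$, which lies in
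$C+C^\circ=C^\circ$. So $u\in S^\circ_{n-m}$.

\subsection{The parity count}
Fix $c$. Give the box $B(\beta,g)$ the \Defn{weight}
\[
t^\beta\lambda(g)\lambda(h),\qquad\text{where}\quad g+h=c+|\beta|,
\]
and let $W(y)$ be the total weight of the boxes containing $y$. By construction,
$W(z)$ is the left side of \eqref{eq:goal}.

The right side is $W(c/2)$. Indeed, $c/2\in B(\beta,g)$ if and only if
\[
g-h\ \in\ \textstyle\sum_i[-1,1]\,(\beta_i+\varepsilon\mathbf e_i).
\]
This condition and the weight are symmetric in $g$ and $h$, so the terms with
$g\ne h$ cancel in pairs. For $g=h$ the condition always holds.

It remains to show that $W(z)=W(c/2)$. A box contains exactly one end of the
segment $I=[c/2,z]$ if and only if $I$ crosses an odd number of its facets.
Therefore $W(z)-W(c/2)$ is the sum, over all facets crossed by $I$, of the
weights of their boxes. We split this sum into groups, each of which vanishes.
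Note that for $y\in I$, both $y$ and $c-y$ are within distance $\rho$ of $C$.

\smallskip
\emph{Facets $s_i=1$.} Fix $i$, the $\beta_j$ for $j\ne i$, and $g'=g-\beta_i$,
and let $\beta_i=a$ run through $V$. The facet and the point $h$ do not depend
on $a$. The weights in this group add up to
\[
\Big(\prod_{j\ne i}t_{j,\beta_j}\Big)\,\lambda(h)\,
\sum_{a\in V}t_{i,a}\lambda(g'+a).
\]
If the facet meets $I$ at $y$, then $g'=y+\sum_{j\ne i}s_j\beta_j+\xi(s)$ is
within distance $2\rho$ of $C$. The sum is then zero by \eqref{eq:bal}.

\smallskip
\emph{Facets $s_i=0$.} Fix $i$, the $\beta_j$ for $j\ne i$, and $g$. Now the
facet and the point $h'=h-\beta_i$ do not depend on $\beta_i=a$, and the weights
add up to a multiple of $\sum_at_{i,a}\lambda(h'+a)$. If the facet meets $I$ at
$y$, then $h'=(c-y)+\sum_{j\ne i}(1-s_j)\beta_j-\xi(s)$ is within distance
$2\rho$ of $C$, and \eqref{eq:bal} applies again.

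\smallskip
This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:PR}.\qed

\begin{ex}
Take $P=[0,2]$, label its lattice points $0,1,2$, and let $\lambda$ be supported
on them, with values $\lambda_0,\lambda_1,\lambda_2$. Write
$[ab]=t_{1,a}t_{2,b}+t_{1,b}t_{2,a}$. If $-z$ lies between the rays through $1$
and $2$ and $\varepsilon$ is small, then $u=([02]\lambda_1+[01]\lambda_0)\x_1$.
Equation~\eqref{eq:goal} for $c=0$ reduces to
$[01]\lambda_0\lambda_1=\sum_at_{1,a}t_{2,a}\lambda_a^2$. This is the product of
the two balancing equations
$t_{i,0}\lambda_0+t_{i,1}\lambda_1=t_{i,2}\lambda_2$.
\end{ex}

\section{Beyond polytopes}\label{sec:beyond}

A \Defn{lattice complex} is a finite polytopal complex whose faces are lattice
polytopes, with lattices that agree on intersections. Let $X$ be a
$d$-dimensional \Defn{lattice ball or sphere}, that is, a lattice complex with
the local and global integral homology of a ball or sphere. Assume that all its
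faces are IDP. Define $R$ and $S$ by gluing the algebras of the faces, so that a
product of monomials is zero unless their exponents lie in the cone over a
common face. For a ball, $R^\circ$ and $S^\circ$ are spanned by the monomials
outside the cone over $\partial X$. For a sphere, $R^\circ=R$ and $S^\circ=S$.
The remaining notation carries over.

\begin{thm}[{\cite[Theorem 2.7 and Section 6]{APP}}]\label{thm:complex}
In characteristic $2$ or $0$, for generic $\Theta$ and $\ell$, the map
$\ell^{n-2k}\colon\AR^k(X,\partial X)\to\AR^{n-k}(X)$ is an isomorphism for
$0\le k\le n/2$. If $R^\circ$ is generated in degrees at most $j$, then
$\ell^{n-j-2k}\colon\AR^k(X)\to\AR^{n-j-k}(X)$ is injective for
$0\le k\le(n-j)/2$.
\end{thm}

Here there is no ambient space in which to draw boxes, so we use duality.

\begin{prp}\label{prp:dual}
Over any field, let $T$ be $R$ or $S$, and let $\Theta$ be a linear system of
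parameters of $R$. Then $(T^\circ/\Theta T^\circ)_n$ is one-dimensional, and
multiplication pairs $(T/\Theta T)_m$ perfectly with
$(T^\circ/\Theta T^\circ)_{n-m}$ for all $m$.
\end{prp}

\begin{proof}
This is standard; we recall how it follows from \cite[Theorem 1.1]{OY}. For a
toric face ring $T$ whose face algebras $T_F$ are normal, as they are here, that
theorem says that
\[
0\to\bigoplus_{\dim F=d}T_F\to\bigoplus_{\dim F=d-1}T_F\to\dots\to
T_\varnothing\to0,
\]
with the signed restriction maps, is a dualizing complex. Its summand for an
exponent $g\ne0$ computes the local homology of $X$ at the point under $g$. Its
summand for $g=0$ computes the reduced homology of $X$. So the complex is exact
except at its first term, where the fundamental class identifies the kernel with
$T^\circ$. Hence $T$ is Cohen--Macaulay with canonical module $T^\circ$.

It follows that $\Theta$ is regular on $T^\circ$, and that
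$T^\circ/\Theta T^\circ$ is a faithful $T/\Theta T$-module with one-dimensional
socle \cite[Section 3.3]{BH}. This gives a perfect pairing into its top degree.
By reciprocity for rational cones, the Hilbert series of $T^\circ$ tends to
$\sum_F(-1)^{\dim F+1}=(-1)^n$ as $q\to\infty$. The sum runs over the interior
faces, including $\varnothing$ for a sphere. So the top degree is $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:complex}}]
We first prove Theorem~\ref{thm:PR} for $X$, over $K$. Let
$\vol\colon S^\circ\to K$ be a nonzero functional concentrated in degree $n$
that vanishes on $\Theta S^\circ$. By duality, $\lambda(y)=\vol(vy)$ for some
$v\in S^\circ_{n-m}$. The map
\[
S^\circ\to K,\qquad
y\longmapsto\vol\big(\sqrt{\pi(y)\,\theta_1\cdots\theta_n}\,\big)^2
\]
is linear and concentrated in degree $n$. It vanishes on $\theta_iS^\circ$,
because $\theta_i^2$ comes out of the root as $\theta_i$. So it equals
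$\kappa\,\vol$ for some $\kappa\in K$. Evaluating at $y=v^2f\in R^\circ$ gives
\eqref{eq:PR} with $u=\kappa v$.

Proposition~\ref{prp:onto} and Corollary~\ref{cor:onto} now hold for $X$ with
the same proofs. As in Section~\ref{sec:fields}, inclusions (a) and (b) pass to
$\fld(t)$, and to general linear systems of parameters over an infinite $\fld$.
By Proposition~\ref{prp:dual}, the surjection given by (a) is between spaces of
equal dimension. The transpose of the surjection given by (b) is the required
injection.
\end{proof}

The first paragraph of this proof is a condensed form of the argument of
\cite[Section 7.1]{APP}, and is closely related to \cite{AKOPP} and
\cite[Lemma 3.3]{HM}. The value of $\kappa$ plays no role, so $\vol$ need not be
normalized. A reader who takes duality for granted can use this paragraph in
place of Section~\ref{sec:PR} for polytopes as well.

\section{Outlook and questions}\label{sec:outlook}

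For a given IDP polytope, the minors of Section~\ref{sec:fields} are nonzero
integer polynomials. The Lefschetz theorems therefore hold in all but finitely
many characteristics. Our argument does not decide whether an odd prime can be
an exception. It uses characteristic $2$ in an essential way, to cancel the
terms $(g,h)$ and $(h,g)$.

A second question is whether Proposition~\ref{prp:dual} can be removed from the
proof of Theorem~\ref{thm:complex}. This asks for an explicit formula for $u$ on
a lattice sphere, in which the homology of the sphere would take over the role
of the convexity of $C$.

\appendix

\section{The dimension count, revisited}\label{sec:dim}

Proposition~\ref{prp:dim} is usually deduced from the theorems of Hochster and
Danilov--Stanley \cite[Theorem 6.3.5]{BH}. The following proof shows that they
are not needed. It combines Stanley's decomposition \cite{Sta}, in the shifted
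form of Beck and Sottile \cite{BS}, with a determinant argument in the manner of
Canny and Emiris \cite{CE}.

\begin{proof}[\textbf{Proof of Proposition~\ref{prp:dim}}]
Choose real numbers $w_a$, $a\in V$, linearly independent over $\mathbb Q$. For
$y\in C$, let $\psi(y)$ be the minimum of $\sum s_aw_a$ over all representations
$y=\sum_{a\in V}s_aa$ with $s_a\ge0$. The minimizer is unique, and the supports
of the minimizers are the simplices of a triangulation of $P$, the regular
triangulation given by $w$. In particular, a representation with $n+1$ positive
coefficients is never minimal.

Choose a short $\delta\in C^\circ$ with $1,\delta_1,\dots,\delta_n$ linearly
independent over $\mathbb Q$. Let $(N,\eta)$ be $(R,\delta)$ or
$(R^\circ,-\delta)$. In both cases, a lattice point $g$ is the exponent of a
monomial of $N$ exactly when $g+\eta\in C$. Then
\[
g+\eta=\sum_{a\in\sigma}s_aa
\]
for a unique maximal simplex $\sigma$, with all $s_a$ positive and irrational.
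Call $g$ and $\x_g$ \Defn{reduced} if all $s_a<1$. Let $H_N(q)$ count the
reduced points by height. Splitting off the integer parts of the $s_a$ gives
\begin{equation}\label{eq:hilb}
\sum_k\dim N_k\;q^k\ =\ H_N(q)/(1-q)^n .
\end{equation}
So $H_R$ is the $h^\ast$-polynomial. The reflections
$g\mapsto\sum_{a\in\sigma}a-g$ give $H_{R^\circ}(q)=q^nH_R(1/q)$. It remains to
show that the reduced monomials form a basis of $N/\Theta N$.

Fix a degree. For each nonreduced $g$ of that degree, pick $a\in\sigma$ with
$s_a>1$, so that $\x_{g-a}\in N$. By Cramer's rule, the span of $\Theta$
contains a form $\x_a+\sum_{b\notin\sigma}\gamma_b\x_b$. If each variable
$t_{i,b}$ is given the weight $w_b$, then $\gamma_b$ is homogeneous of weight
$w_b-w_a$. Multiplying by $\x_{g-a}$, we get
\begin{equation}\label{eq:rel}
\x_g+\sum_{b\notin\sigma}\gamma_b\,\x_{g-a+b}\ \in\ \Theta N .
\end{equation}
The evident representation of $g-a+b+\eta$ has $n+1$ positive coefficients.
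Hence
\[
w_b-w_a\ >\ \psi(g-a+b+\eta)-\psi(g+\eta).
\]
Consider the square matrix of coefficients of the nonreduced monomials in the
relations \eqref{eq:rel}. The diagonal contributes $1$ to its determinant. Every
other nonzero term has positive weight, as one sees by summing the last
inequality along the cycles of the permutation. So the matrix is invertible, and
the reduced monomials span $N/\Theta N$.

Consequently $N$ is spanned by the products of reduced monomials with monomials
in $\theta_1,\dots,\theta_n$. By \eqref{eq:hilb}, there are exactly $\dim N_k$
such products in degree $k$, so they form a basis of $N$. The reduced monomials
are therefore a basis of $N/\Theta N$.
\end{proof}

\end{document}
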